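\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[top=2cm,left=2cm,right=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cont}{\operatorname{Cont}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bb}[1]{\mathbb{#1}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{question}[theo]{Question}

\title{Meager ambient classes and inequivalent plane embeddings of indecomposable arc-like continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Every arc-like continuum embeds in the plane, and Mayer asked in 1982 whether an indecomposable one always does so in uncountably many inequivalent ways. We answer this question positively. Every nondegenerate indecomposable arc-like continuum has continuum many copies in the plane, no two of which are carried onto each other by a homeomorphism of the plane. The same holds in every surface. For the proof we construct a family of copies parametrized by the Baire space, and we show that each of its classes under ambient homeomorphism is meager.
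\end{abstract}

\section{Introduction}

In 1982 Mayer asked whether every indecomposable arc-like continuum has uncountably many inequivalent embeddings in the plane \cite{May82}. The question was also included in the problem list \cite{Lew83}. At least one embedding always exists, by a theorem of Bing \cite{Bin51}. There are two natural ways of comparing embeddings, and the difference between them is essential here.

\begin{defi}
Two embeddings $e,e'$ of a continuum $X$ in a surface $\Sigma$ are \textbf{equivalent} if $h(e(X))=e'(X)$ for some homeomorphism $h$ of $\Sigma$. They are \textbf{strongly equivalent} if $h$ can be chosen with $h\circ e=e'$.
\end{defi}

Uncountably many inequivalent plane embeddings were found for the pseudo-arc by Lewis \cite{Lew81}, following work of Brechner \cite{Bre78}. They were found for the Knaster continuum by Mayer \cite{May83}, and for indecomposable inverse limits of unimodal maps by Anu\v{s}i\'c, Bruin and \v{C}in\v{c} \cite{ABC17}. The most general result known to us is in \cite{ABC20}: every indecomposable arc-like continuum has uncountably many plane embeddings which are pairwise not \emph{strongly} equivalent. Those embeddings are told apart by their accessible points. A homeomorphism of $X$ can move these points, so passing from strong equivalence to equivalence requires information about $\homeo(X)$, such as its countability up to pseudo-isotopy (see \cite[Question 8]{ABC20}). To our knowledge Mayer's question has remained open without such an assumption. We answer it in full.

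\begin{theo}\label{main}
Let $X$ be a nondegenerate indecomposable arc-like continuum and let $\Sigma$ be the plane, or any other surface. Then $X$ has exactly $2^{\aleph_0}$ equivalence classes of embeddings in $\Sigma$.
\end{theo}

Our Baire category viewpoint was suggested by the work of Rosado Silva and Vejnar on generalized Wa\.zewski dendrites \cite{RV24}. They measure classes of ambiently homeomorphic subcontinua and chains by Baire category, pass between a space of pairs and its fibers by a disintegration theorem, and control their inductive construction by hitting times along order arcs. In their setting one class turns out to be comeager. We use the first of these ideas to reach the opposite conclusion. Their theorems on dendrites are not needed.

The proof has three steps. First, to every sequence $A\in\bb N^{\bb N}$ we assign a copy $X_A$ of $X$, which is the intersection of a decreasing sequence of folded strips. The $m$-th term of $A$ prescribes the number of folds of the $m$-th strip (see Proposition \ref{family}).

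Second, we use hitting times to cut the complement of $X_A$ into sectors, two of which are called left and right. The points reached by paths of bounded complexity in the left sector stay at a positive distance from those reached in the right sector (see Proposition \ref{apart}). Hence the two kinds of points alternate only finitely many times along an arc.

Finally, the folds force many such alternations, and these survive homeomorphisms close to the identity. This bounds the growth of $A$ and shows that every ambient class is meager (see Theorem \ref{meager}). No information about $\homeo(X)$ is used.

The folds come from the composants of $X$, so the method does not decide the following (compare \cite{ABC20}).

\begin{question}
Does every arc-like continuum other than an arc or a point have uncountably many inequivalent embeddings in the plane?
\end{question}

Let us indicate the other sources of the argument. Embedding by nested strips goes back to \cite{Bin51,AC59}, and varying the embedding by reordering pieces of the graph of a bonding map is the method of \cite{ABC20}. Our curtains play the role of the crosscuts of prime end theory, which is used in \cite{Bre78,Lew81,May83}. Reducing the meagerness of orbits to a statement about small homeomorphisms is a standard device, known from Rosendal's criterion. It was applied to maximal chains of subcontinua in \cite{GTZ21,BCV24}, where the quantity that survives small perturbations is a winding number. Here it is a number of alternations.

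\section{Preliminaries}

A continuum is a nonempty compact connected metric space. It is indecomposable if it is not the union of two proper subcontinua. An $\varepsilon$-map is a continuous map whose fibers have diameter smaller than $\varepsilon$. A continuum is arc-like if it admits an $\varepsilon$-map onto $[0,1]$ for every $\varepsilon>0$. \emph{Throughout the paper, $(X,d)$ is a nondegenerate indecomposable arc-like continuum.}

The composant of a point is the union of the proper subcontinua containing it. The continuum $X$ has uncountably many composants, they are pairwise disjoint, and each is dense \cite[Chapters V and XI]{Nad92}. Consequently:

\begin{lem}\label{composants}
If $U,V\subseteq X$ are nonempty open sets, then there are infinitely many pairwise disjoint subcontinua of $X$ meeting both $U$ and $V$.
\end{lem}

A surface is a second countable two-dimensional manifold. For a surface $\Sigma$, the group $\homeo(\Sigma)$ is Polish in the compact-open topology. We write $\cont(\Sigma)$ for the space of subcontinua with the Vietoris topology. Two subcontinua are ambiently homeomorphic if an element of $\homeo(\Sigma)$ maps one onto the other. An order arc is an arc in $\cont(\Sigma)$ which is linearly ordered by inclusion. Extending the terminology of \cite{RV24}, the hitting time of a closed set in an order arc is the smallest member which meets that set.

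We use the Jordan--Sch\"onflies theorem and winding numbers freely, together with two classical facts. The first follows from the Cut Wire Theorem \cite[Theorem 5.2]{Nad92}, and the second from the unicoherence of the square (see \cite{New51}).

\begin{theo}\label{rectangle}
Let $Q$ be a rectangle.
\begin{enumerate}[label={(\roman*)}]
\item If a continuum in $Q$ meets two vertical segments which cross $Q$, then it has a subcontinuum which lies between the segments and meets both.
\item A closed set $F\subseteq Q$ meets every path in $Q$ joining two given opposite sides if and only if $F$ contains a continuum meeting the other two sides.
\end{enumerate}
\end{theo}

The next statement combines the Baire property of analytic sets, the Kuratowski--Ulam theorem (the product case of the disintegration theorem used in \cite{RV24}), and Mycielski's theorem.

\begin{theo}[{\cite[Theorems 21.6, 8.41 and 19.1]{Kec95}}]\label{mycielski}
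Let $E$ be an analytic equivalence relation on a nonempty Polish space without isolated points. If every class of $E$ is meager, then there is a Cantor set of pairwise inequivalent points.
\end{theo}

\section{A Polish space of plane embeddings}

\subsection{Frames and folding}

For $\eta>0$ let $B_\eta=[-\eta,1+\eta]\times[0,11]$.

\begin{defi}
A \textbf{frame} is a triple $(\Phi,\varphi,\eta)$ in which $0<\eta\leq 1/100$, $\Phi:B_\eta\to\bb R^2$ is an embedding, and $\varphi:X\to[0,1]$ is a continuous surjection. Its \textbf{strip} is $R=\Phi(B_\eta)$. The point $z=\Phi(s,u)$ has \textbf{position} $p(z)=s$ and \textbf{height} $u$.
\end{defi}

The section of $R$ at $s$ is $S(s)=p^{-1}(s)$. The sections at $-\eta$ and $1+\eta$ are the left and right ends of $R$. The points of height $11$ and $0$ form its upper and lower sides. The two end zones are
$$Z^0=\{z\in R \ | \ p(z)\leq 1/4\},\qquad Z^1=\{z\in R \ | \ p(z)\geq 3/4\},$$
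and $Z=Z^0\cup Z^1$. The box of $x\in X$ is $C(x)=\{z\in R \ | \ |p(z)-\varphi(x)|\leq\eta\}$. Since $\varphi$ is onto, every section is contained in a box.

\begin{lem}\label{laps}
Let $\varphi:X\to[0,1]$ be a continuous surjection, $0<\delta<1$ and $N\in\bb N$. There are a $\delta$-map $\psi$ of $X$ onto $[0,1]$, a piecewise linear map $f:[0,1]\to[0,1]$ and points $0<t_0<\dots<t_N<1$ such that $|f\circ\psi-\varphi|<\delta$ and
$$f^{-1}(1)=\{t_i \ | \ i \text{ even}\},\qquad f^{-1}(0)=\{t_i \ | \ i \text{ odd}\}.$$
\end{lem}
\begin{proof}
Put $\kappa=\delta/10$. By Lemma \ref{composants} there are $N+3$ disjoint subcontinua, each containing a point with $\varphi<\kappa$ and a point with $\varphi>1-\kappa$. Let $\psi$ be an $\varepsilon$-map onto $[0,1]$, where $\varepsilon<\delta$ is smaller than the distances between these subcontinua, and $\varphi$ varies by less than $\kappa$ on sets of diameter at most $\varepsilon$.

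Partition $[0,1]$ into intervals whose $\psi$-preimages have diameter smaller than $\varepsilon$. At each partition point $t$ let $f_0(t)$ be a value of $\varphi$ on $\psi^{-1}(t)$, and interpolate linearly. Then $|f_0\circ\psi-\varphi|<\kappa$.

The $\psi$-images of our subcontinua are disjoint intervals. Discard the first and the last. In the others choose successively $t_0,\dots,t_N$ with $f_0(t_i)>1-2\kappa$ for even $i$ and $f_0(t_i)<2\kappa$ for odd $i$. The map $\kappa+(1-2\kappa)f_0$ omits the values $0$ and $1$. We obtain $f$ from it by inserting at each $t_i$ a narrow spike which reaches $1$ or $0$, respectively.
\end{proof}

We now describe how to \textbf{fold} a frame $(\Phi,\varphi,\eta)$, given an odd number $N\geq7$ and $\varepsilon>0$. Apply Lemma \ref{laps} with $\delta=\min\{\eta/10,\varepsilon\}$. For an interval $I\subseteq[0,1]$ and $u>v$, put
$$G(I;u,v)=\{(f(t),y(t)) \ | \ t\in I\},$$
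where $y$ is the decreasing affine map of $I$ onto $[v,u]$. Consider the arcs
\begin{gather*}
G_1=G([0,t_1];8,7),\qquad G_2=G([t_1,t_2];10,9),\qquad G_3=G([t_2,t_{N-2}];6,5),\\
G_4=G([t_{N-2},t_{N-1}];2,1),\qquad G_5=G([t_{N-1},1];4,3).
\end{gather*}
We call $G_2$ the upper lap and $G_4$ the lower lap. Join each $G_j$ to $G_{j+1}$ by the following polygonal connectors:
\begin{align*}
&(0,7)\to(-\delta,\tfrac{17}{2})\to(0,10), &&(1,9)\to(1+\delta,\tfrac{15}{2})\to(1,6),\\
&(0,5)\to(-\delta,\tfrac{7}{2})\to(0,2), &&(1,1)\to(1+\delta,\tfrac{5}{2})\to(1,4).
\end{align*}
The result is a polygonal arc $G$ in the interior of $B_\eta$ (see Figure \ref{fig}). For $i\in\{0,N\}$ and for $3\leq i\leq N-3$, let $y_i$ be the height of the point of $G$ corresponding to $t_i$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[gray] (-0.9,-0.3) rectangle (9.9,7.5);
\draw[line width=1.1pt] (3.5,5.9)--(2,5.75)--(9,5.55)--(0,5.1)--(-0.5,6.05)--(0,7)--(6,6.8)--(3,6.6)--(9,6.3)--(9.5,5.5)--(9,4.7)--(0,4.26)--(9,3.82)--(0,3.38)--(9,2.94)--(0,2.5)--(-0.5,1.7)--(0,0.9)--(5.5,0.7)--(3.5,0.5)--(9,0.2)--(9.5,1.15)--(9,2.1)--(0,1.65)--(7,1.45)--(5.5,1.3);
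\fill (3.5,5.9) circle (2pt) node[right,yshift=3pt] {\small $a(0)$};
\fill (5.5,1.3) circle (2pt) node[left,yshift=-3pt] {\small $a(1)$};
\draw[dashed] (0.9,4.26)--(9.9,4.26) (0.9,3.38)--(9.9,3.38) (-0.9,3.82)--(8.1,3.82) (-0.9,2.94)--(8.1,2.94);
\draw[dotted,line width=1pt] (4.5,7.5)--(4.5,6.85) (4.5,-0.3)--(4.5,0.445);
\foreach \y/\n in {6.65/2,5.5/1,3.6/3,1.7/5,0.55/4}{\node at (10.5,\y) {\small $G_{\n}$};}
\end{tikzpicture}
\caption{The arc $G$ for $N=9$, with heights not to scale. The dashed segments are the canals. The dotted ones are the first segments of an upper and a lower curtain.}\label{fig}
\end{figure}

Parametrize $G$ by $a=(a_1,a_2):[0,1]\to G$, running through the connectors so quickly that $|a_1-f|<2\delta$. Then $|a_1\circ\psi-\varphi|<3\delta$. After composing $\psi$ with an increasing homeomorphism of $[0,1]$ and $a$ with its inverse, we may also assume that
$$a(1/3)=(1,y_0),\qquad a(2/3)=(0,y_N).$$
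The parameter intervals $J^+$ and $J^-$ of the upper and lower laps are then disjoint subsets of $(1/3,2/3)$, and $J^+$ comes first.

Next, thicken $G$ to an embedding $\Theta:B_{\eta'}\to\inte B_\eta$ with $\Theta(t,11/2)=a(t)$ for $t\in[0,1]$. The subarc of $G$ from $(0,10)$ to $(1,1)$ meets each horizontal line at most once. Along this subarc, except very near its endpoints, we use the horizontal thickening
$$\Theta(t,u)=a(t)+\big(\rho\,(2u/11-1),0\big)$$
with a small $\rho>0$. The folded frame is $(\Phi\circ\Theta,\psi,\eta')$, and we mark the objects associated with it by primes. If the thickening is thin enough and $\eta'$ is small enough, then the following hold.

\begin{enumerate}[label={(F\arabic*)}]
\item We have $R'\subseteq\inte R$, $C'(x)\subseteq C(x)$ and $\diam C'(x)\leq\varepsilon$. Moreover, $C'(x)\cap C'(x')=\emptyset$ whenever $d(x,x')\geq\varepsilon$.
\item If $a_1(t)=0$, then $S'(t)\subseteq Z^0$. If $a_1(t)=1$, then $S'(t)\subseteq Z^1$.
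\item The zone $Z'^0$ is contained in $\Phi\big((0,1)\times(y_0,9)\big)$, and $Z'^1$ is contained in $\Phi\big((0,1)\times(2,y_N)\big)$.
\item For $3\leq i\leq N-3$, the strip $R'$ misses the \textbf{$i$-th canal}. This is $\Phi([-\eta,9/10]\times\{y_i\})$ for even $i$, and $\Phi([1/10,1+\eta]\times\{y_i\})$ for odd $i$.
\item Let $s\in[1/10,9/10]$. Descending along $S(s)$ from the upper side of $R$, we first meet $R'$ at a height greater than $9$, in a point of the upper side of $R'$. Its position in $R'$ is
$$\tau^+(s)=\min\{t\in J^+ \ | \ a_1(t)=s-\rho\}.$$
Ascending from the lower side of $R$, we first meet $R'$ at a height smaller than $2$, in a point of the lower side of $R'$. Its position in $R'$ is
$$\tau^-(s)=\max\{t\in J^- \ | \ a_1(t)=s+\rho\}.$$
\end{enumerate}

Indeed, (F1) follows from $3\delta<\eta$ and the fact that $\psi$ is an $\varepsilon$-map. Conditions (F2)--(F4) hold for the arc $G$ with room to spare, so they pass to thin neighborhoods. Condition (F5) is read off from the horizontal thickening.

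The number $\tau^+(s)$ records the hitting time of the vertical line at $s-\rho$ in the order arc of initial subarcs of the upper lap. The number $\tau^-(s)$ has the same meaning for the terminal subarcs of the lower lap and the line at $s+\rho$. Since $a_1$ runs from $0$ to $1$ on each lap, both $\tau^+$ and $\tau^-$ are strictly increasing.

Now fix a frame $F_0$ in which $\Phi_0$ is the inclusion, and put $\varepsilon_0=1/8$. For $A=(A_1,A_2,\ldots)\in\bb N^{\bb N}$, obtain $F_{m+1}$ by folding $F_m$ with $N=2A_{m+1}+7$ and with $\varepsilon=\varepsilon_{m+1}$, chosen so that
\begin{equation}\label{eps}
\varepsilon_{m+1}\leq\varepsilon_m/2,\quad\text{and $p_m$ varies by less than $1/100$ on sets of diameter $\leq2\varepsilon_{m+1}$.}
\end{equation}
Here and below, the index $m$ marks the objects of $F_m$, and we call it the level. All choices are made once for each finite sequence, so $F_m$ depends only on $A|m=(A_1,\ldots,A_m)$. Put $X_A=\bigcap_m R_m$.

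\begin{prop}\label{family}
Each $X_A$ is homeomorphic to $X$, and the map $A\mapsto X_A$ is continuous. For every $m$, the continuum $X_A$ lies in $\inte R_m$ and has points with $p_m\leq1/100$ and with $p_m\geq99/100$.
\end{prop}
\begin{proof}
By (F1), the set $\bigcap_m C_m(x)$ consists of a single point $e_A(x)$. The map $e_A$ is the uniform limit of the maps $x\mapsto\Phi_m(\varphi_m(x),0)$, and it is injective by (F1). For $m\geq1$ the strip $R_m$ is the union of its boxes, so it lies within $\varepsilon_m$ of $e_A(X)$. Hence $e_A(X)=X_A$. If $A|m=A'|m$ with $m\geq 1$, then $e_A$ and $e_{A'}$ differ by at most $\varepsilon_m$. The last assertion follows from $R_{m+1}\subseteq\inte R_m$ and $e_A(x)\in C_m(x)$.
\end{proof}

Until the end of Subsection \ref{subapart}, the sequence $A$ is fixed.

\subsection{Weights of paths}

\begin{defi}
The \textbf{weight} $w(\gamma)$ of a path $\gamma$ in the plane is the least $r\geq1$ such that $\gamma$ is a concatenation of $r$ paths of diameter at most $1/4$. For $m\geq1$ and positions $s,s'$ at level $m$, let $\lambda_m(s,s')$ be the least weight of a path in $R_m$ from $S_m(s)$ to $S_m(s')$.
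\end{defi}

The weight does not increase when we pass to a subpath, so $\lambda_m(s,s')$ is monotone in the interval $[s,s']$. The weight of a concatenation $\gamma_1\gamma_2$ lies between $w(\gamma_1)+w(\gamma_2)-1$ and $w(\gamma_1)+w(\gamma_2)$. Sections of $R_m$ have diameter at most $1/4$ when $m\geq1$. Therefore
\begin{equation}\label{additive}
|\lambda_m(s,s'')-\lambda_m(s,s')-\lambda_m(s',s'')|\leq1\qquad\text{for } s\leq s'\leq s''.
\end{equation}

\begin{lem}\label{long}
A path in $R_m$ joining $Z_m^0$ and $Z_m^1$ has weight greater than $3^m$, and it meets both $Z_j^0$ and $Z_j^1$ for every $j\leq m$. If $m\geq1$ and $[s,s']$ contains $J_m^+$ or $J_m^-$, then $\lambda_m(s,s')>3^{m-1}$.
\end{lem}
\begin{proof}
Consider the four sections of $R_{j+1}$ through the points $(1,y_0)$, $(0,7)$, $(1,9)$ and $(0,y_3)$ of the arc $G$. Their positions are increasing and belong to $[1/3,2/3]$. By (F2) they lie alternately in $Z_j^1$ and $Z_j^0$. Hence a path in $R_{j+1}$ joining its two end zones contains three nonoverlapping subpaths, each joining the two end zones of $R_j$.

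By induction, a path as in the statement meets all the required zones and contains $3^m$ nonoverlapping subpaths joining $Z_0^0$ and $Z_0^1$. Each of them has diameter at least $1/2$. In any division of the path into pieces of diameter at most $1/4$, each of them thus has a division point in its interior. This gives the bound on the weight.

Finally, by (F2), a path in $R_m$ which crosses the upper or the lower lap joins the two end zones of $R_{m-1}$.
\end{proof}

The two extremities of $G$ were tucked inside the arc for the sake of the next lemma.

\begin{lem}\label{hidden}
Every path $\gamma$ in $R_m\setminus X_A$ from $\partial R_m$ to $Z_{m+1}$ meets both $Z_m^0$ and $Z_m^1$. In particular, $w(\gamma)>3^m$.
\end{lem}
\begin{proof}
We work in the coordinates of $R_m$. The rotation $(s,u)\mapsto(1-s,11-u)$ preserves the shape of the construction and exchanges the two extremities of $G$. So we may assume that $\gamma$ ends at a point $z\in Z_{m+1}^0$. By (F3), $z\in(0,1)\times(y_0,9)$.

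Let $H_1$ be the subarc of $G$ from $(1,y_0)$ to $(1,9)$, and let $H_0$ be the subarc from $(0,7)$ to $(0,y_3)$. For $i\in\{0,1\}$, close $H_i$ by the vertical segment $T_i\subseteq Z_m^i$ between its endpoints. The horizontal ray going from $z$ to the right crosses the closed curve $H_i\cup T_i$ exactly once: in $T_1$ if $i=1$, and in the connector from $(1,9)$ to $(1,6)$ if $i=0$. So this curve has winding number $\pm1$ about $z$.

Let $Q_i$ be the union of the sections of $R_{m+1}$ through the points of $H_i$. It is a disc with positions in $[1/3,2/3]$, hence $z\notin Q_i$. By Proposition \ref{family} and Theorem \ref{rectangle}(i), $X_A$ contains a continuum in $Q_i$ joining the two end sections of $Q_i$. This continuum misses $\gamma$, so some path in $Q_i\setminus\gamma$ also joins these sections.

Replace $H_i$ by this path, together with two pieces of the end sections. The pieces lie in $Z_m^i$ by (F2). The new closed curve lies in $\inte R_m$ and still has winding number $\pm1$ about $z$, because $Q_i$ is a disc missing $z$. Its winding number about the points of $\partial R_m$ is zero. So $\gamma$ meets it, and can do so only in $Z_m^i$. The bound on the weight follows from Lemma \ref{long}.
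\end{proof}

\subsection{Hitting times and curtains}

Let $k\geq1$ and $s\in[1/10,9/10]$. Put $s_k=s$ and $s_{n+1}=\tau^+(s_n)$ for $n\geq k$, where $\tau^+$ belongs to the folding of $F_n$. For $n>k$ these positions lie in $(1/3,2/3)$, so the recursion continues.

\begin{defi}
The \textbf{upper curtain} starting at level $k$ at $s$ is the union, over $n\geq k$, of the subarcs of $S_n(s_n)$ going from the upper side of $R_n$ to the first point of $R_{n+1}$. We call $s_n$ its position at level $n$. \textbf{Lower curtains} are defined in the same way from the lower sides and the maps $\tau^-$.
\end{defi}

By (F5), a curtain is a half-open arc in $R_k\setminus X_A$, and it meets $\partial R_n$ in exactly one point for each $n\geq k$. Distinct curtains starting at the same level are disjoint. The upper ones keep their order at all levels, and so do the lower ones. For $m\geq k$, the set $\bigcup_{n\geq m}S_n(s_n)$ is path connected, contains the part of the curtain in $R_m$, and has diameter at most $2\varepsilon_m<1/4$. By \eqref{eps}, the function $p_k$ therefore differs from $s$ by less than $1/100$ on the whole curtain.

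For $n\geq m\geq1$, say that a position $t$ at level $n$ \textbf{lies over} a position $s$ at level $m$ if every point of $S_n(t)$ is joined to $S_m(s)$ by a path in $R_m$ of diameter at most $1/4$. This holds when $S_n(t)$ meets $S_m(s)$. It also holds when $t$ and $s$ are positions of the same curtain. Adding such paths at both ends of a path in $R_n$ gives
\begin{equation}\label{over}
\lambda_m(s,s')\leq\lambda_n(t,t')+2\qquad\text{whenever $t$ lies over $s$ and $t'$ lies over $s'$.}
\end{equation}

\begin{lem}\label{sectors}
Let $\Gamma$ be the union of two distinct upper and two distinct lower curtains starting at level $k$. Then $R_k\setminus(X_A\cup\Gamma)$ has four components, which we call the left, upper, right and lower \textbf{sectors}. They have the following properties for every $m\geq k$.
\begin{enumerate}[label={(\roman*)}]
\item The set $\Gamma$ cuts $\partial R_m$ into four open arcs. The arcs containing the left and right ends lie in the left and right sectors, respectively. The arcs contained in the upper and lower sides lie in the upper and lower sectors, respectively.
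\item The left ends of $R_k$ and $R_m$ are joined by a path in $R_k\setminus(\Gamma\cup\inte R_m)$, and so are the right ends.
\item The closures of the left and right sectors meet only in $X_A$.
\end{enumerate}
\end{lem}
\begin{proof}
For $n>k$, the four curtains cross the annulus $R_k\setminus\inte R_n$ in four disjoint arcs, which cut it into four pieces. Each piece is bounded by two consecutive curtains, and the closures of opposite pieces are disjoint. The curtains keep their order, so the piece bounded by the first upper and the first lower curtain contains the left ends of both $R_k$ and $R_n$. The other three pieces are identified in the same way.

The pieces increase with $n$, and every compact set disjoint from $X_A$ misses some $R_n$. Hence the four increasing unions are the components, and (i) and (ii) follow. For (iii), note that a point outside $X_A$ has a neighborhood missing some $R_n$.
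\end{proof}

\section{Ambient classes of the copies $X_A$}

\subsection{Light paths in opposite sectors stay apart}\label{subapart}

For $K\geq1$, consider the two upper and the two lower curtains starting at level $K$ at $1/5$ and $4/5$. Let $\mathcal L$ and $\mathcal R$ be their left and right sectors. For $r\in\bb N$, let $\mathcal L_r$ be the set of terminal points of the paths in $\mathcal L$ which start outside $R_{K+2}$ and have weight at most $r$. Define $\mathcal R_r$ in the same way from $\mathcal R$.

\begin{prop}\label{apart}
There is $K\geq4$ such that $\overline{\mathcal L_r}\cap\overline{\mathcal R_r}=\emptyset$ for every $r\in\bb N$.
\end{prop}
\begin{proof}
\underline{\textit{Part 1:} the choice of $K$.}

For $1\leq k\leq m$, let $\Lambda_k^+(m)$ be the value of $\lambda_m$ at the level $m$ positions of the two upper curtains starting at level $k$ at $1/5$ and $4/5$. Define $\Lambda_k^-(m)$ from the lower curtains. Let $\sigma\in\{+,-\}$. By \eqref{over},
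\begin{equation}\label{almost}
\Lambda_k^\sigma(m)\leq\Lambda_k^\sigma(n)+2\qquad\text{for } m\leq n.
\end{equation}
So each sequence $\Lambda_k^\sigma$ is either bounded or tends to infinity. Also $\Lambda_k^\sigma(m)\leq\Lambda_{k'}^\sigma(m)$ for $k<k'\leq m$, because curtains starting at level $k$ have their level $k'$ positions in $(1/3,2/3)$. Hence we can fix $K\geq4$ such that each $\sigma$ is of one of the following two types:
\begin{itemize}
\item \emph{wild}: $\Lambda_K^\sigma(m)\to\infty$;
\item \emph{tame}: $\Lambda_k^\sigma$ is bounded for every $k$.
\end{itemize}
If $\sigma$ is tame, then for each $k$
\begin{equation}\label{stable}
\Lambda_k^\sigma(n)\leq\Lambda_k^\sigma(m)+2\qquad\text{for all sufficiently large $m$ and $n$.}
\end{equation}
Indeed, let $D$ be the upper limit of this sequence of integers. The value $D$ is attained, so by \eqref{almost} the terms eventually lie in $[D-2,D]$.

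\medskip
\underline{\textit{Part 2:} two paths entering through the same side.}

Suppose that $z\in\overline{\mathcal L_r}\cap\overline{\mathcal R_r}$. Then $z\in X_A$ by Lemma \ref{sectors}(iii). Call the paths in the definitions of $\mathcal L_r$ and $\mathcal R_r$ \emph{light}. Fix $k\geq K+3$ with $3^{k-1}\geq r$. By Lemma \ref{hidden}, light paths miss $Z_j$ for all $j\geq k$.

Fix $m>k$ so large that $\Lambda_K^\sigma(m)>2r+1$ for each wild $\sigma$, and \eqref{stable} holds for each tame $\sigma$ and all $n\geq m$. Note that $p_m(z)\in[1/4,3/4]$, since $z$ is a limit of points outside $Z_m$.

Choose $c$ strictly between $J_K^+$ and $J_K^-$ so that neither of the two curtains starting at level $K$ at $c$ has position $p_m(z)$ at level $m$. This excludes at most two values of $c$. By Lemma \ref{composants} there are two disjoint subcontinua of $X_A$, each having points with $p_m<1/8$ and with $p_m>7/8$. One of them, say $Y$, misses $z$. Take a disc $V\subseteq\inte R_m$ centered at $z$ with the following properties:
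\begin{itemize}
\item $V$ has diameter smaller than $1/4$ and misses $Y$;
\item $p_m(V)\subseteq(1/8,7/8)$;
\item $p_m(V)$ contains neither of the level $m$ positions of the two curtains starting at level $K$ at $c$.
\end{itemize}

There are light paths in $\mathcal L$ and in $\mathcal R$ ending in $V$. Let $\gamma$ and $\gamma'$, respectively, be their parts from the last visit to $\partial R_m$ onward. They lie in $R_m\setminus Z_m$, so each starts on the upper or the lower side of $R_m$. If they started on opposite sides, then $\gamma\cup V\cup\gamma'$ would contain a path joining these sides, with positions in $(1/8,7/8)$ and disjoint from $Y$. This is impossible by Theorem \ref{rectangle}.

Thus they start on the same side. We assume that it is the upper side and omit the sign $+$. For the lower side the argument is identical, with lower curtains.

For $n\geq k$, let $b_n<c_n<b_n'$ be the level $n$ positions of the upper curtains starting at level $K$ at $1/5$, $c$ and $4/5$. Let $\alpha_n<\beta_n$ be those of the upper curtains starting at level $k$ at $1/5$ and $4/5$. Then
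$$\alpha_n<b_n<c_n<b_n'<\beta_n.$$
By Lemma \ref{long} and \eqref{over},
\begin{equation}\label{wide}
\lambda_m(b_m,c_m)\geq25\qquad\text{and}\qquad\lambda_m(c_m,b_m')\geq25.
\end{equation}

The four curtains starting at level $k$ at $1/5$ and $4/5$ lie in $Z_k$, so light paths miss them. A light path enters $R_k$ at a position in $(1/4,3/4)$. While it stays in $R_k$, it is therefore in the upper or the lower sector of these four curtains. Applying Lemma \ref{sectors}(i) to them and to the curtains defining $\mathcal L$ and $\mathcal R$, we conclude that
\begin{equation}\label{entry}
\text{$\gamma$ starts at a position in $(\alpha_m,b_m)$, and $\gamma'$ starts at a position in $(b_m',\beta_m)$.}
\end{equation}

\medskip
\underline{\textit{Part 3:} the wild case.}

Follow $\gamma$, then a segment in $V$, and then $\gamma'$ backwards. This path lies in $R_m$ and has weight at most $2r+1$. By \eqref{entry}, we get $\Lambda_K(m)=\lambda_m(b_m,b_m')\leq2r+1$, contrary to the choice of $m$.

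\medskip
\underline{\textit{Part 4:} the tame case.}

All positions of $V$ are on the same side of $c_m$. Suppose first that they are smaller than $c_m$. Choose $n>m$ such that $\gamma'$ misses $R_n$.

Form a crosscut of the disc $R_m$ as follows. Start on the upper side of $R_m$ at $b_m'$ and descend along the curtain to $R_n$. Follow the upper side of $R_n$ from $b_n'$ to $\beta_n$. Then return along the other curtain to the upper side of $R_m$ at $\beta_m$. Let $P$ be the closed disc bounded by this crosscut and by the arc of the upper side of $R_m$ between $b_m'$ and $\beta_m$.

The path $\gamma'$ starts on this arc and misses the crosscut, so it stays in $P$. Hence $p_m$ takes a value smaller than $c_m$ on $P$. As $p_m$ is a coordinate function, its minimum on $P$ is attained at a point $q\in\partial P$.

The point $q$ is not on the upper side of $R_m$, where the positions of $\partial P$ are at least $b_m'$. It is not on either curtain, because their parts in $R_m$ have diameter smaller than $1/4$, while $\lambda_m(c_m,b_m')>1$. So $q\in S_n(t)$ for some $t\in[b_n',\beta_n]$, and $t$ lies over the position $p_m(q)<c_m$. Using \eqref{additive}, \eqref{over}, \eqref{wide} and monotonicity, we obtain
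\begin{align*}
\Lambda_k(n)&\geq\lambda_n(\alpha_n,b_n')+\lambda_n(t,\beta_n)-1\\
&\geq\lambda_m(\alpha_m,b_m')+\lambda_m(c_m,\beta_m)-5\\
&\geq\lambda_m(\alpha_m,b_m')+\lambda_m(b_m',\beta_m)+\lambda_m(c_m,b_m')-6\\
&\geq\Lambda_k(m)+18.
\end{align*}
This contradicts \eqref{stable}.

If the positions of $V$ are greater than $c_m$, we use $\gamma$ and the curtains at $\alpha_m$ and $b_m$ instead. They give $t\in[\alpha_n,b_n]$ lying over a position greater than $c_m$. Then
$$\Lambda_k(n)\geq\lambda_n(\alpha_n,t)+\lambda_n(b_n,\beta_n)-1\geq\lambda_m(\alpha_m,c_m)+\lambda_m(b_m,\beta_m)-5\geq\Lambda_k(m)+18,$$
which is the same contradiction.
\end{proof}

\subsection{Every ambient class is meager}

Let $\Sigma$ be a surface, and identify $\bb R^2$ with an open subset of it. Write $A\sim A'$ if $X_A$ and $X_{A'}$ are ambiently homeomorphic in $\Sigma$.

\begin{theo}\label{meager}
Every class of $\sim$ is meager in $\bb N^{\bb N}$.
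\end{theo}
\begin{proof}
Suppose that the class of some $A^0$ is not meager.

\medskip
\underline{\textit{Part 1:} reduction to small homeomorphisms.}

Let
$$\mathcal Z=\{(A,g)\in\bb N^{\bb N}\times\homeo(\Sigma) \ | \ g(X_A)=X_{A^0}\}.$$
Consider those members of a countable base of $\mathcal Z$ whose projections to $\bb N^{\bb N}$ are meager. They do not cover $\mathcal Z$, since the projection of $\mathcal Z$ is not meager. Choose $(A^*,g^*)\in\mathcal Z$ outside all of them. Every neighborhood of this point has a nonmeager projection.

If $(A,g)\in\mathcal Z$, then $h=(g^*)^{-1}\circ g$ maps $X_A$ onto $X_{A^*}$. Hence, for every $K$ and every neighborhood $W$ of the identity, the set
$$\mathcal A(K,W)=\{A \ | \ A|(K+1)=A^*|(K+1)\text{ and } h(X_A)=X_{A^*}\text{ for some } h\in W\}$$
is not meager.

Let $K$ be given by Proposition \ref{apart} for $A^*$. In the rest of the proof, $\mathcal L$, $\mathcal R$, $\mathcal L_r$ and $\mathcal R_r$ refer to $A^*$. So does the strip $R^*_{K+2}$. The frames of levels up to $K+1$ are common to $A^*$ and to all members of $\mathcal A(K,W)$.

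Let $\nu(r)$ be the greatest length of a monotone sequence of points of the arc $S_K(1/2)$ which belong alternately to $\mathcal L_r$ and $\mathcal R_r$. This number is finite, because the two sets have disjoint compact closures.

The four curtains of $A^*$ which define $\mathcal L$ and $\mathcal R$ have closures disjoint from the compact set
$$E=\{z\in R_K \ | \ p_K(z)\leq1/8\text{ or }p_K(z)\geq7/8\}.$$
Prolong each of them at its initial point by a short segment which starts outside $R_K$ and misses $E\cup X_{A^*}$. Choose $W$ so that every $h\in W$ satisfies the following conditions.
\begin{enumerate}[label={(\alph*)}]
\item The map $h$ sends $R_0$ into $\bb R^2$ and moves its points by less than $1/16$.
\item We have $h(R_{K+1})\subseteq R_K$, and $|p_K\circ h-p_K|<1/10$ on $R_{K+1}$.
\item The map $h$ sends the left end of $R_{K+1}$ into $\mathcal L\setminus R^*_{K+2}$, and the right end into $\mathcal R\setminus R^*_{K+2}$.
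\item The preimage under $h$ of each prolonged curtain starts outside $R_K$ and misses $E$.
\end{enumerate}
By compactness, each condition holds in a neighborhood of the identity. For (c) we also use Lemma \ref{sectors}(i).

From now on, fix $A\in\mathcal A(K,W)$ and $h\in W$ with $h(X_A)=X_{A^*}$. Let $m>K$, and put $N=2A_{m+1}+7$. The frames, canals and heights $y_i$ below belong to $A$.

\medskip
\underline{\textit{Part 2:} the canals are mapped into $\mathcal L_r$ and $\mathcal R_r$.}

Let $\Gamma$ be the union of the four curtains of $A$ starting at level $K$ at $1/10$ and $9/10$. Then $\Gamma\subseteq E$, and the parts of these curtains in $R_{K+1}$ are curtains starting at level $K+1$. By Lemma \ref{sectors}(ii), there are paths in $R_{K+1}\setminus(\Gamma\cup\inte R_m)$ joining the left ends and the right ends of $R_{K+1}$ and $R_m$. We can choose them to depend only on $A|m$.

Let $z$ be a point of the $i$-th canal in $R_m$, with $i$ even. Go from the left end of $R_{K+1}$ to the left end of $R_m$ by the chosen path, then along this end to the height $y_i$, and then along the canal to $z$. Call the resulting path $\gamma_z$. It misses $X_A$ and $\Gamma$, by (F4) and (F5). So it lies in the left sector of $\Gamma$. For odd $i$ we use the right ends and obtain a path in the right sector.

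Since $\Phi_m$ is uniformly continuous, there is a number $r=r(A|m)$ such that every $\gamma_z$ is a concatenation of at most $r$ paths of diameter at most $1/8$. The essential point is that $r$ does not depend on $A_{m+1}$. By (a), the path $h\circ\gamma_z$ has weight at most $r$.

We claim that $h\circ\gamma_z$ misses the four curtains of $A^*$. Otherwise, the preimage of a prolonged curtain contains a path from outside $R_K$ to a point of $\gamma_z$. This path misses $X_A$, and it misses $E$ by (d). Its terminal part in $R_K$ thus misses $\Gamma$, and starts on the upper or the lower side of $R_K$ at a position in $(1/8,7/8)$. So that part lies in the upper or the lower sector of $\Gamma$, and it cannot meet $\gamma_z$. This proves the claim.

By (b), (c) and the claim, $h\circ\gamma_z$ starts outside $R^*_{K+2}$ and lies in $\mathcal L$ for even $i$, and in $\mathcal R$ for odd $i$. Therefore $h$ maps the even canals into $\mathcal L_r$ and the odd canals into $\mathcal R_r$.

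\medskip
\underline{\textit{Part 3:} counting the alternations.}

Apply Lemma \ref{long} to the path $\Phi_m([1/4,3/4]\times\{0\})$. We find $s<s'$ in $[1/4,3/4]$ such that one of the sections $S_m(s)$, $S_m(s')$ meets $Z_K^0$ and the other meets $Z_K^1$. By \eqref{eps} and (b), the function $p_K\circ h$ is smaller than $1/2$ on one of these sections and greater than $1/2$ on the other. Consider the topological rectangle
$$Q=\Phi_m([s,s']\times[y_{N-3},y_3]).$$
Every path in $Q$ joining its two end sections meets the arc $h^{-1}(S_K(1/2))$. By Theorem \ref{rectangle}(ii), this arc has a subarc in $Q$ going from the height $y_3$ to the height $y_{N-3}$.

The subarc reaches the heights $y_3>y_4>\dots>y_{N-3}$ for the first time in this order. A point of $Q$ at height $y_i$ belongs to the $i$-th canal. By Part 2, the images under $h$ of these $N-5$ points form a monotone sequence in $S_K(1/2)$ belonging alternately to $\mathcal R_r$ and $\mathcal L_r$. Consequently,
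$$A_{m+1}\leq N-5\leq\nu(r(A|m))\qquad\text{for every } m>K.$$

Every finite sequence has a finite extension which violates one of these inequalities. Hence $\mathcal A(K,W)$ is nowhere dense, contrary to Part 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{family}, the set of triples $(A,A',h)$ with $h(X_A)=X_{A'}$ is closed in $\bb N^{\bb N}\times\bb N^{\bb N}\times\homeo(\Sigma)$. So the relation $\sim$ is analytic. Its classes are meager by Theorem \ref{meager}, and Theorem \ref{mycielski} gives a Cantor set of pairwise inequivalent parameters. The corresponding embeddings $e_A$ of $X$ are pairwise inequivalent. There are no more than $2^{\aleph_0}$ classes, since $\Sigma$ has only $2^{\aleph_0}$ compact subsets.
\end{proof}

\end{document}
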